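\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\bdy}{\partial}

\title[Dynamic pairs by combing]{From veering triangulations \\ to dynamic pairs, by combing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Schleimer and Segerman: the two branched surfaces of a transverse veering triangulation, finite or not, can be canonically isotoped to form a dynamic pair.
The main step is to comb two train-tracks independently and then match the results using the bigon criterion.
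\end{abstract}

\maketitle

\section{Introduction}

Mosher's \emph{dynamic pairs} of branched surfaces~\cite{Mosher96} are combinatorial models for pseudo-Anosov flows.
So are Agol's \emph{veering triangulations}~\cite{Agol11}.
A transverse veering triangulation $\calV$ comes with an upper branched surface $B^\calV$ and a lower branched surface $B_\calV$.
Schleimer and Segerman~\cite[Theorem~10.1]{SS23} use these to pass from the second model to the first.
We give a simpler proof of their result.

\begin{theorem}
\label{Thm:Main}
Suppose that $\calV$ is a transverse veering triangulation, not necessarily finite.
Then $B^\calV$ and $B_\calV$ may be isotoped to a canonical position in which they form a dynamic pair.
If $\calV$ has $n < \infty$ tetrahedra, then this position can be computed in time polynomial in $n$, and the dynamic train-track $B^\calV \cap B_\calV$ has $O(n^2)$ edges.
\end{theorem}

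Here \emph{canonical} means that $\calV$ determines the pair up to ambient isotopy, and that reversing the orientation or the co-orientation only changes the names of things.
The position built in~\cite{SS23} is called \emph{draped}; we call ours \emph{combed}.
We prove for combed position everything that their theorem asserts for draped position.
We do not claim that the two positions coincide.

\begin{remark}
The difficulty is that $B^\calV$ and $B_\calV$ naturally overlap, and a small perturbation need not give a dynamic pair~\cite[Section~4.2]{SS23}.
Sections~6 to~9 of~\cite{SS23} overcome this with four explicit isotopies: straightening, shrinking, parting, and draping.
These are written in coordinates, and steer the track-cusps along four kinds of routes into junctions of carefully controlled sizes.
\end{remark}

We avoid all of this by building the pair first and recognising its two members afterwards, one at a time.
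In Section~\ref{Sec:Blocks} we cut the manifold into products $H \times [0,1]$, where $H$ is a strip or an annulus.
In Sections~\ref{Sec:Splitting} and~\ref{Sec:Combing} we draw a pair of train-tracks on the top and on the bottom of each product.
Working up from the bottom, we \emph{comb} the upper track: we split it as far as it will go.
Working down from the top, we comb the lower track.
Each process ends with two families of arcs having no bigons, so the results agree up to isotopy (Lemma~\ref{Lem:Unique}).
Thus no formula is needed for the motion in between.
Sliding vertices downwards then identifies the upper surface with $B^\calV$ (Proposition~\ref{Prop:Isotopy}).
Section~\ref{Sec:Pair} checks the axioms and the bounds.

\subsection{Other work}

The closest work is~\cite{SS23}.
We quote none of its results, but we take several ideas from it.
These are the shearing decomposition, the widening of edges (a variant of their crimping), splitting track-cusps out to the boundary, drawing the two tracks with opposite slopes, moving one surface in each half of a shearing region, and following a complementary region from birth to death.
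What is new is the description of the splittings by exchanges of letters, and the replacement of the explicit isotopies by Lemma~\ref{Lem:Unique} and Proposition~\ref{Prop:Isotopy}.
Flipping a triangulated subsurface upwards as far as possible is familiar from Minsky and Taylor~\cite{MT17}.
The bigon criterion is classical~\cite[Section~1.2]{FM12}, and our use of the word \emph{efficient} is adapted from~\cite{PH92}.

Agol and Tsang~\cite{AT24} obtain pseudo-Anosov flows from finite veering triangulations without going through dynamic pairs.
Landry and Tsang~\cite[Appendix~A]{LT25} obtain a dynamic pair from one veering branched surface in an atoroidal sutured manifold.
Their statement does not assert canonicity, nor does it identify the second surface with the other veering branched surface.

\section{Triangulations, train-tracks, and branched surfaces}

\subsection{Veering triangulations}

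Throughout, $\calV$ is a transverse veering triangulation of a connected oriented three-manifold $M$~\cite{Agol11, HRST11}.
So $\calV$ is an ideal triangulation, its edges have finite degree, and its faces are co-oriented \emph{upwards}.
Each tetrahedron has two upper faces, meeting in its \emph{top edge}, and two lower faces, meeting in its \emph{bottom edge}.
The other four edges are its \emph{sides}; they bound its \emph{equatorial square}.
Each edge is the top edge of exactly one tetrahedron and the bottom edge of exactly one.
Finally, the edges are coloured red and blue so that the following holds.
\begin{itemize}
\item[($*$)]
Seen from above, each tetrahedron is a square whose left and right sides are red, whose other two sides are blue, and whose diagonal of positive slope is the bottom edge.
\end{itemize}
A tetrahedron is a red or blue \emph{fan} if its top and bottom edges are both red or both blue.
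Otherwise it is a \emph{toggle}.
Reversing the orientation of $M$ exchanges the colours, so we usually discuss only red objects and use mirror images for blue ones.

Fix an edge $e$ and one of its two sides in $M$.
The tetrahedra there that have $e$ as a side form a finite \emph{stack}, ordered from bottom to top.
The next lemma is well known; see~\cite[Observation~2.6]{FG13}.

\begin{lemma}
\label{Lem:Stack}
Every face has exactly two edges of one colour, its \emph{majority colour}.
These are the top edge of the tetrahedron below it and the bottom edge of the tetrahedron above it.
A stack of a red edge is either a single red fan or, from bottom to top, a toggle with red bottom edge, zero or more blue fans, and a toggle with red top edge.
\end{lemma}

\begin{proof}
By ($*$), each of the two named edges is joined in the face by one edge of each colour.
Seen from above, the first is followed anticlockwise by a red edge and the second by a blue edge, so they are distinct.
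It follows that stacks are non-empty, and that $e$ has the majority colour in the lowest and highest faces of its stack and in no others.
The majority colours of these faces give the colours of the top and bottom edges of the tetrahedra between them.
\end{proof}

\subsection{Train-tracks and branched surfaces}

A track \emph{dual} to an ideal triangulation of a surface has one switch in each triangle and one branch crossing each edge.
A switch \emph{points at} the edge crossed by its large half-branch; for its track-cusp this direction is \emph{forwards}.
If the surface is simply connected then the track is a tree.
We call its complementary components \emph{gaps}.
Each gap contains exactly one ideal vertex, and the two sides of a branch lie in different gaps.

In a face of $\calV$ the upper, or \emph{green}, track points at the bottom edge of the tetrahedron above.
The lower, or \emph{purple}, track points at the top edge of the tetrahedron below.
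Thus the green track has a large branch in the lower faces of any tetrahedron.
In the upper faces, by Lemma~\ref{Lem:Stack}, it points at the two sides having the colour of the top edge.
So passing up through the tetrahedron splits the green track.
Up to isotopy, $B^\calV$ is the union of the traces of these splits, with one vertex in each tetrahedron.
Reversing the co-orientation exchanges green with purple and $B^\calV$ with $B_\calV$.

\section{Dynamic pairs}

We use the definitions of~\cite[Sections~3 and~4]{SS23}, which are adapted from~\cite{Mosher96}.
Suppose that $M$ has a riemannian metric and a smooth non-vanishing vector field $X$.
A branched surface is \emph{dynamic} if the orthogonal projection of $X$ to it never vanishes, and is never tangent or orthogonal to the branch locus.
It is \emph{stable} if the projection crosses the branch locus towards the two-sheeted side, and \emph{unstable} if towards the one-sheeted side.

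Suppose that $B^*$ is stable and $B_*$ is unstable.
Two kinds of component of $M - (B^* \cup B_*)$ are allowed; closures are taken in the path metric.
A \emph{pinched tetrahedron} is a ball whose boundary is cellulated as that of a tetrahedron.
Two of its faces lie in $B^*$ and meet along an arc of the branch locus; the other two do the same in $B_*$.
A \emph{dynamic shell} is a collar neighbourhood of an ideal vertex.
Its frontier is a cyclic or bi-infinite sequence of faces, all annuli or all strips, lying alternately in $B^*$ and $B_*$.
(The four cases are the torus shell, the two annulus shells, and the plane shell of~\cite{SS23}.)
The branch locus cuts these faces into \emph{subfaces}.

An \emph{upwards ray} in $B_*$ is a smooth ray that crosses the branch locus infinitely often, always towards the one-sheeted side.
A \emph{downwards ray} in $B^*$ is defined by the same condition.

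\begin{definition}
The surfaces $B^*$ and $B_*$ are a \emph{dynamic pair} if the following hold.
\begin{enumerate}
\item (Transversality) Their tangent planes differ at all common points.
\item (Components) The complement of $B^* \cup B_*$ consists of pinched tetrahedra and dynamic shells.
\item (Separation) No two subfaces of shells are glued together.
\item (Transience) Each component of $B_* - B^*$ contains a face of a shell in which all of its upwards rays eventually lie.
The same holds for downwards rays in $B^* - B_*$.
\end{enumerate}
The \emph{dynamic train-track} is then $B^* \cap B_*$.
\end{definition}

\section{Shearing regions and ribbons}
\label{Sec:Blocks}

\subsection{Shearing regions}

Cut every tetrahedron along its equatorial square, and reglue the halves along the faces of $\calV$ only.
Each half has two such faces and each face lies in two halves.
So the halves form lines and cycles; these are the \emph{shearing regions} of~\cite[Section~5]{SS23}.

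By Lemma~\ref{Lem:Stack} the faces of a shearing region $U$ share a majority colour, which we give to $U$.
Consecutive faces meet in edges of that colour, which are alternately top and bottom edges of the halves.
So the faces form a strip or an annulus $H = H(U)$, and $U$ is $H \times [0,1]$ with the intervals over $\bdy H$ collapsed.
The lower boundary $\bdy^- U$ is a row of equatorial squares; dividing these by their top edges gives the faces of $U$.
So does dividing the squares of the upper boundary $\bdy^+ U$ by their bottom edges.

\subsection{Ribbons and blocks}

Widen each edge of $\calV$ to a thin horizontal bigon, attaching the squares of its two stacks to the two sides of the bigon.
(We ignore the bigons when speaking of triangulations.)
A side of a bigon is a \emph{seam} if its stack has at least two squares.
Cut the union of the squares and bigons along the seams.
By Lemma~\ref{Lem:Stack} the resulting \emph{pieces} are of two kinds.
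\begin{itemize}
\item A \emph{toggle square} is bounded by four seams.
\item A red \emph{ribbon} is a row of red bigons alternating with the squares of red fans.
It may be a single bigon, a finite or infinite row, or an annulus.
Its boundary consists of blue \emph{lateral} seams and at most two red \emph{end} seams.
Blue ribbons are similar.
\end{itemize}
Each of $\bdy^\pm U$ consists of ribbons of the colour of $U$, joined end to end by toggle squares.

Now thicken every piece $F$ to $F \times [0,1]$.
This does not change $M$, and it turns each shearing region into the uncollapsed product $H \times [0,1]$.
We call all of these products \emph{blocks}.
At a seam, the end of one ribbon block is glued to the sides of a finite pile of blocks.
The lowest and highest of these are toggle blocks; between them, shearing regions and ribbon blocks alternate.
We glue by maps that are linear in the height.
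The horizontal cross-sections of the blocks then fit together to give a co-oriented foliation of $M$.
The word \emph{leaf} always refers to this foliation.

\subsection{Ports}

By ($*$), the bottom edges of the tetrahedra in the stack at a seam all meet the same end of the seam.
Mark two points on the seam: a \emph{green port} nearer to that end and a \emph{purple port} nearer to the other.
The \emph{middle} of the seam is the interval between them.
Tracks will cross seams only at the ports of their own colour.

A \emph{row} is a ribbon or a surface $H(U)$, the latter identified with $\bdy^- U$.
When a row is an annulus we work equivariantly in its universal cover.
We draw a red row in the plane with ideal vertices $p_i = (i,0)$ and $q_i = (i,1)$, and with squares $S_i = [i,i+1] \times [0,1]$ as in ($*$).
If the row has an end, we let it overhang its last square by $1/4$.
The ports are then as follows.
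\[
\text{green: } (i + \tfrac14, 0),\ (i - \tfrac14, 1)
\qquad\qquad
\text{purple: } (i - \tfrac14, 0),\ (i + \tfrac14, 1)
\]
See Figure~\ref{Fig:Pieces}.

\section{Splitting}
\label{Sec:Splitting}

Suppose that $F$ is a red row.
Divide its squares by their top edges and take the dual green track.
This is the \emph{initial track}.
Name each triangle by its lateral side: $a_i$ has side $p_i p_{i+1}$ and $b_j$ has side $q_j q_{j+1}$.
From left to right the triangles spell the word
\[
\cdots a_0\, b_0\, a_1\, b_1\, a_2\, b_2 \cdots .
\]
Call a triangle \emph{active} if it is an $a$ pointing left or a $b$ pointing right.
Call it \emph{frozen} if it points at its lateral side.
Initially all triangles are active.

A large branch arises exactly where an active $b_j$ is immediately to the left of an active $a_i$.
These triangles are the lower faces of a tetrahedron $t(i,j)$ with red bottom edge.
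Replacing them by its upper faces splits the track and changes $b_j a_i$ to $a_i b_j$.
Both triangles stay active if $t(i,j)$ is a fan, and both freeze if it is a toggle.
We call this the \emph{split} $(i,j)$ of $F$; its \emph{height} is $i - j \geq 1$.

\begin{lemma}
\label{Lem:Splits}
The splits have the following properties.
\begin{enumerate}
\item
\label{Itm:Rule}
Splits of height one are available at the start.
Any other split $(i,j)$ becomes available exactly when $(i-1,j)$ and $(i,j+1)$ have been performed and both were fans.
It then stays available until it is performed.
\item
\label{Itm:Finite}
The number of splits involving a given letter is at most the size of the stack at its lateral side.
\item
\label{Itm:Below}
The splits of a ribbon $R \subset \bdy^- U$ are the splits $(i,j)$ of $H(U)$ with $S_i, S_j \subset R$.
\item
\label{Itm:Above}
The splits of $H(U)$ of height one give the initial tracks of the ribbons in $\bdy^+ U$.
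For $k \geq 1$, those of height $k+1$ are exactly the splits of height $k$ of these ribbons.
\end{enumerate}
\end{lemma}

\begin{proof}
For $b_j a_i$ to appear, $b_j$ must have passed $a_{j+1}, \ldots, a_{i-1}$ and $a_i$ must have passed $b_{i-1}, \ldots, b_{j+1}$.
This is also sufficient.
A triangle points at only one edge, so no other split can disturb an available one.
This gives~(\ref{Itm:Rule}), and~(\ref{Itm:Below}) follows by induction on height.
Each split moves its two triangles one step up the stacks at their lateral sides, giving~(\ref{Itm:Finite}).
The tetrahedra $t(j+1,j)$ are those whose squares make up $\bdy^+ U$.
The upper faces of the toggles among them are frozen, giving~(\ref{Itm:Above}).
\end{proof}

Perform all possible splits, in order of height.
By~(\ref{Itm:Finite}) this process is locally finite, so it has a limit: the \emph{terminal} green track of $F$.
The terminal track has no large branch.
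Start at a switch and travel forwards.
From an active $a$ we move left through a finite run of active $a$'s.
We cannot meet an active $b$, so we reach a frozen triangle or the end of $F$, and then leave through a port.
The same holds for $b$'s.
The union of these routes is thus a disjoint collection of finite trees rooted at ports; we call these \emph{combs}.
The remaining branches are \emph{strands}.
Each strand extends through the combs to a route from port to port.

The initial track has a coherent orientation, running leftwards along the row, in at the ports $(i + \frac14, 0)$, and out at the ports $(j - \frac14, 1)$.
It carries the terminal track.
Hence
\begin{equation}
\label{Eqn:Lean}
\text{every green strand runs from some $(i + \tfrac14, 0)$ to some $(j - \tfrac14, 1)$ with $j \leq i$.}
\end{equation}
Reversing the co-orientation defines the terminal purple track of a row.
(For $H(U)$ we start from $\bdy^+ U$.)
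In a ribbon, its strands obey the mirror image of~\eqref{Eqn:Lean}.

\section{Combing}
\label{Sec:Combing}

\subsection{The pair on a piece}

In a ribbon we draw both terminal tracks, with the strands as straight segments between their ports and with the combs inside tiny half-disks about the ports.
Strands of one colour stay disjoint, since their endpoints do not link and no two are parallel.
By~\eqref{Eqn:Lean}, in a red ribbon green strands have negative slope and purple strands have positive slope.

In a toggle square we draw the green track of the upper faces and the purple track of the lower faces, as follows.
Two smooth green arcs cut off the ends of the bottom edge, and a green branch joins them.
Two smooth purple arcs cut off the ends of the top edge, and a purple branch joins them.
The joining branches cross once, and there are no other crossings.

\begin{figure}[htbp]
\begin{tikzpicture}[scale=0.8, thick]
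\draw[red] (0,0)--(0,4) (4,0)--(4,4);
\draw[blue] (0,0)--(4,0) (0,4)--(4,4);
\draw[green!55!black] (1,0) to[out=90,in=0] (0.3,1) -- (0,1);
\draw[green!55!black] (3,4) to[out=270,in=180] (3.7,3) -- (4,3);
\draw[green!55!black] (0.3,1) to[out=0,in=180] (3.7,3);
\draw[violet] (4,1) to[out=180,in=90] (3,0.3) -- (3,0);
\draw[violet] (0,3) to[out=0,in=270] (1,3.7) -- (1,4);
\draw[violet] (3,0.3) to[out=90,in=270] (1,3.7);
\foreach \x/\y in {0/0,4/0,0/4,4/4} \fill (\x,\y) circle (2.5pt);
\begin{scope}[xshift=7.5cm]
\draw[red] (0,0)--(-1,0)--(-1,4)--(0,4) (4,0)--(5,0)--(5,4)--(4,4);
\draw[blue] (0,0)--(4,0) (0,4)--(4,4);
\draw[green!55!black] (1,0)--(-1,4)--(5,0)--(3,4);
\draw[violet] (3,0)--(5,4)--(-1,0)--(1,4);
\foreach \x/\y in {0/0,4/0,0/4,4/4} \fill (\x,\y) circle (2.5pt);
\node[below] at (0,0) {$p_0$}; \node[below] at (4,0) {$p_1$};
\node[above] at (0,4) {$q_0$}; \node[above] at (4,4) {$q_1$};
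\end{scope}
\end{tikzpicture}
\caption{Left: a toggle square with red top edge.
Right: a red ribbon with one square, its combs shrunk to points.}
\label{Fig:Pieces}
\end{figure}

A \emph{region} of a transverse pair of tracks is a component of the complement of their union.
Its \emph{weight} is its number of corners (at crossings) plus twice its number of track-cusps.
A \emph{vertex region} is one containing an ideal vertex.
The \emph{label} of a region is $(c,d)$, where $c$ and $d$ are the ideal vertices of the green and purple gaps containing it.

\begin{remark}
\label{Rem:Toggle}
A toggle square has four vertex regions, of weight zero.
It has one further region at the middle of each seam, with one corner and one track-cusp.
The green switches point at the sides coloured like the top edge, and the purple switches point at the other two.
So, by Lemma~\ref{Lem:Stack}, this track-cusp is green if the square is the lowest in the stack at that seam, and purple if it is the highest.
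\end{remark}

\begin{definition}
A transverse pair of tracks in a row is \emph{efficient} if every region is a disk containing at most one of the intervals into which the ports cut the boundary, and if its weight is
\begin{itemize}
\item four, when it contains no such interval,
\item three, when it contains the middle of a lateral seam, and
\item one, when it contains the middle of an end seam or an ideal vertex.
\end{itemize}
A terminal track in the pair is \emph{combed} if its combs miss the other track.
\end{definition}

\begin{lemma}
\label{Lem:Ribbon}
The pair in a ribbon is efficient.
Only vertex regions have labels of the form $(c,c)$.
\end{lemma}

\begin{proof}
Shrink the combs to points.
Gaps are then convex, so a green gap meets a purple gap in at most one region, a convex polygon.
This proves the second statement.
A green gap contains one ideal vertex and one middle, and these lie in different purple gaps.
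So a region contains at most one boundary interval.

Walk anticlockwise around a region.
Along green sides our direction lies in the second or fourth quadrant; along purple sides it lies in the first or third.
By convexity it advances one quadrant at each corner and two at each track-cusp.
So an interior region has weight four.
From the middle of $p_i p_{i+1}$ we set out in the first quadrant and return in the fourth, giving weight three.
From $p_i$ we set out in the second and return in the third.
From the middle of the right end we set out in the third and return in the fourth.
Both give weight one.
The other cases follow by a half-turn.
\end{proof}

\begin{lemma}
\label{Lem:Boundary}
The pairs on $\bdy^- U$ and $\bdy^+ U$ are efficient pairs in $H(U)$.
On $\bdy^+ U$ the green track is terminal and combed.
On $\bdy^- U$ the purple track is terminal and combed.
\end{lemma}

\begin{proof}
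Where a ribbon meets a toggle square, regions of weights one and three join across the middle of the seam.
Each ideal vertex lies in exactly one ribbon, and toggle squares add no weight to its region.
This gives efficiency.
The green track on $\bdy^+ U$ is terminal by Lemma~\ref{Lem:Splits}(\ref{Itm:Above}).
A route running forwards from a green switch crosses nothing while in a ribbon.
In a toggle square it follows one of the two green arcs to a lateral port, and again crosses nothing.
The last statement is symmetric.
\end{proof}

\begin{lemma}
\label{Lem:Unique}
Up to isotopy fixing the boundary, $H(U)$ has at most one efficient pair in which both tracks are terminal and combed.
\end{lemma}

\begin{proof}
Shrink the combs into small half-disks about their ports.
Outside of these we have two families of disjoint arcs, whose endpoints are ordered as the terminal tracks dictate.
If two arcs crossed twice (in the universal cover) they would bound a bigon.
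An innermost bigon would be an interior region of weight two.
So two arcs cross once if their endpoints link, and otherwise not at all.
The arcs crossing a given arc are disjoint from each other, so the order in which they cross it is also determined.
This determines the union of the tracks as a planar graph.
Its regions are disks, so the lemma follows.
\end{proof}

\subsection{Combed position}

We now build branched surfaces $B^*$ (green) and $B_*$ (purple).
In the block of a piece they are the products of $[0,1]$ with the tracks drawn above.
In a shearing region $U = H \times [0,1]$ they are the traces of a movie in $H$.

To \emph{advance} a green track-cusp is to push it forwards, along the green track, through a crossing lying directly ahead of it.
The region that contained the track-cusp trades it for two corners.
One new region appears, having two corners and the track-cusp.
So advances preserve efficiency, as do splits of large branches that carry no crossing.

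Begin with the pair on $\bdy^- U$, and hold the purple track still.
Moving upwards, \emph{comb} the green track in two steps.
\begin{enumerate}
\item
In order of height, perform those splits of $H$ that are not splits of ribbons in $\bdy^- U$.
This is possible by Lemma~\ref{Lem:Splits}(\ref{Itm:Rule}) and~(\ref{Itm:Below}).
If the large branch carries $k$ crossings, first advance each of its two track-cusps $\lfloor k/2 \rfloor$ times.
If $k$ is odd, let the track-cusps pass each other exactly at the remaining crossing.
\item
The green track is now terminal.
Advance track-cusps until no crossing is left on a comb.
Each comb needs only finitely many advances.
\end{enumerate}
When $k$ is odd a vertex of $B^*$ lies on $B_*$.
The tangent planes still differ there, and the effect on regions is that of one advance by each track-cusp.

The green track stays close to its original position, so it never meets the purple combs.
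By Lemma~\ref{Lem:Boundary} we therefore arrive at an efficient pair with both tracks terminal and combed.
This fills the lower part of $U$.
Symmetrically, we fill the upper part by starting at $\bdy^+ U$, moving downwards, and combing the purple track.
By Lemma~\ref{Lem:Unique} the two final pairs are isotopic.
We join them by an isotopy, and call the resulting $B^*$ and $B_*$ \emph{combed position}.

\begin{remark}
\label{Rem:Movie}
Suppose that two movies in $H$ have the same first frame, the same last frame, and the same events.
As all complementary regions are disks, their traces differ by a homeomorphism of $H \times [0,1]$ fixing the boundary.
Such a homeomorphism is isotopic to the identity relative to the boundary.
So the isotopies between events do not matter; neither does the order of events with disjoint supports.
\end{remark}

\begin{proposition}
\label{Prop:Isotopy}
The surface $B^*$ is isotopic to $B^\calV$, and $B_*$ is isotopic to $B_\calV$.
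\end{proposition}

\begin{proof}
By symmetry it suffices to treat $B^*$, and we may forget the purple tracks.
For $k \geq 0$ we define a branched surface $B^k$.
In toggle blocks it agrees with $B^*$.
In a ribbon block it is the product on the track obtained by the splits of height at most $k$.
In a shearing region $U$ it is the trace of the splits of $H(U)$ of height at most $k+1$, in order of height, omitting those already performed in the ribbons of $\bdy^- U$.
These fit together by Lemma~\ref{Lem:Splits}(\ref{Itm:Below}) and~(\ref{Itm:Above}).
Note that $B^0$ is $B^\calV$, with the vertex of each tetrahedron placed in its lower half.

Consider a split of height $k+1$ of a ribbon $R \subset \bdy^- U$.
It gives a vertex of $B^k$ in $U$.
Its large branch is already present in $R$, and is undisturbed below this vertex.
So we may slide the vertex down, through the block of $R$, into the top of the shearing region below $R$.
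There it is a split of height $k+2$.
Doing this for all such splits is an isotopy from $B^k$ to $B^{k+1}$.

Each slide takes a vertex past one square in the stack at either of its lateral seams.
So each vertex slides only finitely often.
A slide moves only the sectors incident to its vertex, and each sector has finitely many vertices.
Also, by Lemma~\ref{Lem:Splits}(\ref{Itm:Finite}), the supports of the slides are locally finite.
Thus the slides concatenate to give a proper isotopy.
The final surface has terminal tracks in the ribbons, and in each shearing region it has the same splits as $B^*$.
Advances are isotopies of the green track, so Remark~\ref{Rem:Movie} finishes the proof.
\end{proof}

\section{The dynamic pair}
\label{Sec:Pair}

To prove Theorem~\ref{Thm:Main} it remains to study $B^*$ and $B_*$.

\subsection{Transversality}

Both surfaces, and their branch lines, are transverse to the leaves.
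In every leaf the two tracks are transverse.
So $B^*$ and $B_*$ are transverse.

Their branch loci are disjoint.
Along the branch locus of $B^*$ choose $X$ tangent to $B^*$, pointing upwards and into the two-sheeted side.
This is possible at a vertex, since the sector directly above it is on the two-sheeted side of both branch lines.
Along the branch locus of $B_*$ choose $X$ in the same way, but pointing into the one-sheeted side.
Extend $X$, by a partition of unity, to be positively transverse to the leaves.
Choose a metric making $X$ normal to the leaves.
Then $X$ is orthogonal to no sector and to no branch line.
So $B^*$ is stable and $B_*$ is unstable.

\subsection{Components}

The regions of the cross-sections join up, across seams, to form regions in the leaves.

\subsubsection*{Pinched tetrahedra}
Consider a region in a leaf that is not a vertex region.
It is either interior to a cross-section, or is made of regions of weights one and three joined across the middle of a seam.
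So it is a disk of weight four.
It has a corner, since otherwise it would be a gap with no ideal vertex.
Thus it is a \emph{quadragon}, with four corners, or a green or purple \emph{trigon}, with two corners and a track-cusp of that colour.

As we move upwards, regions change only in two ways.
A green advance creates a green trigon and turns another green trigon into a quadragon.
The reverse of a purple advance turns a quadragon into a purple trigon and destroys another purple trigon.

\begin{lemma}
\label{Lem:Life}
No trigon or quadragon can be followed upwards, or downwards, forever.
\end{lemma}

\begin{proof}
By symmetry, suppose that $r$ can be followed upwards forever.
If $r$ meets a seam then it does so for the whole height of the ribbon block ending there.
By Remark~\ref{Rem:Toggle} it is a green trigon at the bottom of that block and a purple trigon at the top.
So this happens at most once.
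Toggle squares have no interior regions.
Thus $r$ eventually passes through the interiors of ribbon blocks $R_0, R_1, \ldots$ and the shearing regions between them, all of one colour.

The label $(c,d)$ of $r$ does not change, so $c$ and $d$ are vertices of every $R_k$.
By Lemma~\ref{Lem:Ribbon} they are distinct.
Keep the names of the vertices as we pass up through each shearing region.
Then the edges crossing $R_k$ have the form $p_{j+k}\, q_j$.
If $c$ and $d$ are on the same side of $R_0$, then a lateral seam between them lies in every $R_k$.
If $\{c,d\} = \{p_i, q_j\}$, then the seam $p_i p_{i+1}$ lies in $R_k$ whenever $j + k > i$.
In either case some stack is infinite, a contradiction.
\end{proof}

So each such region is born as a green trigon, becomes a quadragon, becomes a purple trigon, and dies.
It sweeps out a ball, on whose boundary these events mark four vertices.
The green track-cusp joins the first two, and the purple track-cusp joins the last two.
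The four corners of the quadragon join each of the first two vertices to each of the last two.
This ball is a pinched tetrahedron.

\subsubsection*{Dynamic shells}
Vertex regions have no track-cusps, and within each block they change only by isotopy.
So those at a given ideal vertex assemble into a collar neighbourhood of it.
The frontier of this collar is a connected oriented surface.
The corners sweep out curves that cut it into faces, alternately green and purple.
Every seam has a ribbon on one side, and every vertex region of a ribbon has a corner.
So the leaves foliate each face by compact arcs running from corner to corner.
Thus the faces are annuli or strips.
Adjacent faces share a boundary curve, so they are of the same kind.
The collar is a dynamic shell.

\subsection{Separation}

Suppose that vertex regions, at $c$ and $d$, lie on the two sides of a green branch in a cross-section.
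They lie in the same purple gap, so $c = d$.
They lie in different green gaps, so $c \neq d$.
This contradiction, and its purple counterpart, prove separation.

\subsection{Transience}

By symmetry it suffices to consider a component $G$ of $B_* - B^*$.
Call a component of the intersection of $G$ with a leaf a \emph{tree}.
In a row, each green gap contains only one purple port, and every seam has a ribbon on one side.
So a tree meets at most three cross-sections, and is indeed a finite tree, with its ends at crossings.
A \emph{span} is a smooth arc in a tree joining two ends.

As the leaf rises, the green track only splits and the purple track only folds.
So trees are born and merge but never divide or die, and every span persists.
Trees, trigons, and quadragons are compact, so we can follow any of them upwards as far as we can follow one of its points.
Call two spans \emph{equivalent} if they eventually coincide.

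\begin{lemma}
There is a unique face $G' \subset G$ of a shell such that every span in $G$ eventually lies in $G'$.
\end{lemma}

\begin{proof}
A tree with $k$ switches has $k+2$ ends, which are cyclically ordered.
Each switch is the track-cusp of a purple trigon, whose corners are consecutive ends.
These two ends come together when the trigon dies.
So eventually only two of the ends remain distinct.
Thus all spans in one tree are equivalent.
Also, the two purple sides of a quadragon are equivalent, since they join the same tree when the quadragon becomes a trigon.

Given a tree, connect it to a vertex region by a path in its leaf that misses $B^*$.
The path meets finitely many trees.
A trigon touches only one tree, so consecutive distinct trees contain the two purple sides of a quadragon.
Hence the spans of the given tree are equivalent to a purple side of a vertex region.
That is, they eventually lie in a face of a shell.
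By separation this face is unique.
It does not change as the tree moves or merges, so it is the same throughout $G$.
\end{proof}

Suppose now that $\alpha$ is an upwards ray in $G$, starting at a generic point.
By separation, that point lies in a purple face of a pinched tetrahedron.
This face begins as a tiny span created by a green advance.
Following the span upwards forever gives a smoothly immersed wedge $W$ in $B_*$, containing the face and having its boundary in $B^*$.
Outside of a compact triangle $D$, the wedge lies in $G'$.
The ray can leave neither $W$ nor $G'$, as it would have to meet $B^*$ or cross the branch locus towards the two-sheeted side.
So we need only show that $\alpha$ does not stay in $D$.

A switch leaves a span only through an end.
It joins a span either through an end or at a fold, where it meets a switch already on the span.
So the branch locus in $D$ consists of finitely many co-oriented arcs, each ending on $\bdy D$ and beginning on $\bdy D$ or on an arc that began earlier.
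Suppose that $\alpha$ stays in $D$, and take these arcs in order.
Once $\alpha$ has stopped crossing the earlier arcs it is confined to a disk.
The next arc meets this disk in finitely many separating segments.
The ray may cross each in one direction only, and so at most once.
By induction $\alpha$ crosses the branch locus only finitely often.
This contradiction proves transience.

\subsection{Canonicity and complexity}

The blocks, the ports, the pairs on the pieces, and the splits and advances are all determined by $\calV$.
By Remark~\ref{Rem:Movie}, so is the pair $(B^*, B_*)$, up to ambient isotopy.
Reversing the orientation exchanges red with blue, and reversing the co-orientation exchanges green with purple.
Every rule in the construction is symmetric under both exchanges.
So combed position is canonical.

Suppose that $\calV$ has $n$ tetrahedra.
Then every stack has size at most $4n$, and the surfaces $H(U)$ have $2n$ triangles in total.
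By Lemma~\ref{Lem:Splits} there are $O(n^2)$ splits.

Suppose that $H = H(U)$ has $\ell$ squares; the numbers $\ell$ sum to $n$.
Each terminal track of $H$ has $2\ell$ gaps, and so $2\ell$ strands.
In the terminal word, each letter has moved at most $4n$ places.
By periodicity a run of $a$'s, or of $b$'s, has length at most $\ell$.
So the route through a strand meets at most $2\ell + 2$ triangles, and in the universal cover its ports are $O(n)$ apart.
In the pair of Lemma~\ref{Lem:Unique}, lifts of strands cross once if their endpoints link and otherwise not at all.
So a green and a purple strand cross $O(n/\ell)$ times in $H$, and that pair has $O(\ell n)$ crossings.

Every advance adds a crossing.
Summing over the shearing regions, there are $O(n^2)$ advances.
Each vertex of $B^* \cap B_*$ comes from one advance or from two simultaneous ones, and so has valence at most four.
Every edge lies on a pinched tetrahedron, by separation, and so ends at vertices.
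Thus the dynamic train-track has $O(n^2)$ edges.

To compute combed position, we find the terminal tracks by exchanging letters, draw the pairs on the pieces, and run the combing movies.
This takes $O(n^2)$ splits and advances, each a local change to a graph of size $O(n^2)$.
In the isotopy of Proposition~\ref{Prop:Isotopy} each of the $n$ vertices slides at most $4n$ times.
All of this takes polynomial time, and Theorem~\ref{Thm:Main} is proved. \qed

\end{document}
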